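\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\inv}{inv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Higher Heisenberg groups: the natural boundary]{Subgroup zeta functions of higher Heisenberg groups:\\ the natural boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
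We determine the domain of meromorphy of the subgroup zeta function of the integral Heisenberg group of Hirsch length $2n+1$. For every $n\ge 2$ there is a natural boundary, at an explicit rational abscissa asymptotic to $(2-\sqrt2)n$. This answers a question of Shen and Voll. The result extends to all finitely generated torsion-free nilpotent groups with infinite cyclic commutator subgroup, and it requires no hypothesis on the zeros of the Riemann zeta function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subgroup zeta function of a finitely generated torsion-free nilpotent group $G$ is the Dirichlet series
\[
\zeta_G(s)=\sum_{r\ge1}N_G(r)r^{-s},
\]
where $N_G(r)$ is the number of subgroups of index $r$. It was introduced by Grunewald, Segal and Smith \cite{GSS}, who proved that it is an Euler product of rational functions $\zeta_{G,p}(s)$ of $p^{-s}$. For free abelian groups, and for the Heisenberg group of Hirsch length $3$, it is a quotient of products of translates of the Riemann zeta function, so it is meromorphic on $\C$.

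In \cite{dSG00} du Sautoy and Grunewald showed that $\zeta_G$ always continues slightly past its abscissa of convergence. In \cite{dSG02} they began to study how far such Euler products continue. The model is the theorem of Estermann \cite{Est}, extended by Dahlquist \cite{Dah}, that a product $\prod_p h(p^{-s})$ with $h\in 1+U\Z[U]$ has a natural boundary unless all roots of $h$ are roots of unity. The products $\prod_pW(p,p^{-s})$ arising from groups are harder. Criteria for them were developed by du Sautoy and Woodward \cite[Ch.~5]{dSW}, who applied them to individually computed nilpotent examples, and by Bhowmik and Schlage-Puchta \cite{BS07,BS10}. See \cite{BV} for a related result on representation zeta functions.

Shen and Voll \cite{SV} have recently computed the Euler factors for all the higher Heisenberg groups $H_n$. Beyond $n=1$, these had been known only for $n=2$ (Woodward) and $n=3$ (Klopsch and Voll). They deduced that $\zeta_{H_n}$ has abscissa of convergence $2n$, and asked for its behavior beyond the leading pole, in particular for further poles and natural boundaries \cite[\S1.1]{SV}.

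In this paper we find the natural boundary for every $n\geq 2$, and more generally for the nilpotent groups with infinite cyclic commutator subgroup. For $H_n$ with $n\ge3$ we also find all poles outside a strip of width $3/(n+1)$ along the boundary.

\subsection{Statement of main result}

\subsubsection{The groups}
The group $H_n$ has generators $x_1,\dots,x_n,y_1,\dots,y_n,z$, with $[x_i,y_i]=z$ and all other pairs of generators commuting. Let $G$ be a finitely generated torsion-free nilpotent group with $[G,G]\cong\Z$. The rational Lie algebra of $G$ has one-dimensional, hence central, derived algebra, so its bracket is given by a single alternating form. It is therefore isomorphic to the rational Lie algebra of $H_n\times\Z^m$ for unique $n\ge1$ and $m\ge0$. We say that $G$ has \emph{type} $(n,m)$.

Write $\tau(i)=i(i+1)/2$, and put
\begin{equation}\label{eq:data}
\begin{gathered}
d=2n+m,\qquad c=d+\tau(n),\qquad b_i=n+1+i\quad(0\le i\le n),\\
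a_0=c-2,\qquad a_i=c+in-\tau(i)\quad(1\le i\le n).
\end{gathered}
\end{equation}

\subsubsection{The main result}
A vertical line is a \emph{natural boundary} for a function meromorphic to its right if the function has no meromorphic continuation to a neighborhood of any point of the line.

\begin{thm}\label{th:main}
Let $G$ be of type $(n,m)$. If $n=1$, then $\zeta_G(s)$ is meromorphic on $\C$. If $n\ge2$, then $\zeta_G(s)$ continues meromorphically to the half-plane $\Re s>\beta$, where
\begin{equation}\label{eq:beta}
\beta=\max_{0\le i\le n}\frac{a_i}{b_i},
\end{equation}
and the line $\Re s=\beta$ is a natural boundary.
\end{thm}

For $G=H_n$ the number $\beta$ equals
\begin{equation}\label{eq:betan}
\beta_n=2n+\frac12-\min_{b\in\Z,\ b\ge n+2}\left(\frac b2+\frac{n(n-1)}{b}\right)=(2-\sqrt2)\,n+O(1).
\end{equation}
Its first values are as follows.
\[
\begin{array}{c|cccccccc}
n&2&3&4&5&6&7&8&9\\ \hline
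\beta_n&2&14/5&7/2&29/7&19/4&16/3&65/11&13/2
\end{array}
\]

\subsubsection{Initial comments on the proof}
As in Estermann's theorem, the boundary is produced by zeros of the Euler factors. The continuation is obtained by extracting factors $\zeta(bs-a)^{\pm1}$, and the difficulty is that a zero of an Euler factor might be cancelled by a pole of some $\zeta(bs-a)^{-1}$.

In our situation the $p^{\rm th}$ factor has zeros at distance about $p^{-\delta}/\log p$ to the right of the line, for a rational number $\delta\ge0$. Suppose that $0<\delta<1$. Up to logarithms, a region of bounded height contains $\eta^{-1/\delta}$ such zeros at distance at least $\eta$ from the line, while the available bound for the number of poles is $\eta^{-2}$. Comparing the two counts succeeds only for $\delta<1/2$. This is not enough: $\delta=3/4$ for $H_6$, and $\delta=1/2$ for $H_9$.

We count rays issuing from the point $s=\beta$ instead. The poles created by one zero of $\zeta$ lie on a bounded number of such rays, whereas the zeros attached to different primes can be chosen on different rays. This covers every $\delta<1$.

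\begin{remark}
The case $n=1$ is included only for completeness; for $m=0$ it is in \cite{GSS}. For $H_2$ the Euler factors have long been known and fall under the methods of \cite[Ch.~5]{dSW}, so we claim no novelty there. For $H_3$, $H_4$ and $H_5$ the same methods suffice once the results of \S\ref{s:newton} are available. From $H_6$ on, infinitely many of the extracted zeta factors have critical strips meeting the half-plane $\Re s>\beta_n$.
\end{remark}

\subsubsection{Poles and the counting function}
The boundary lies far to the left of the abscissa of convergence, and most of the region between them is free of poles.

\begin{thm}\label{th:poles}
Let $n\ge3$ and $\sigma_n=\beta_n+3/(n+1)$.
\begin{enumerate}
\item In the half-plane $\Re s>\sigma_n$, the function $\zeta_{H_n}(s)$ has exactly three poles. They are simple and lie at $s=2n,\ 2n-1,\ 2n-2$.
\item There are nonzero constants $C_0,C_1,C_2$ such that the difference
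\[
R(y)=\sum_{r\ge1}N_{H_n}(r)e^{-r/y}-C_0y^{2n}-C_1y^{2n-1}-C_2y^{2n-2}
\]
is $O(y^\theta)$ as $y\to\infty$ for every $\theta>\sigma_n$, and for no $\theta<\beta_n$.
\end{enumerate}
\end{thm}

Formulas \eqref{eq:cont} and \eqref{eq:global} below give explicit candidates for the poles in the remaining strip $\beta_n<\Re s\le\sigma_n$. We do not decide which of these candidates are poles.

\subsection{Method of proof}
The proof of Theorem \ref{th:main} has three steps.
\begin{enumerate}
\item Write $\zeta_G(s)$ as $\prod_pW(p,p^{-s})$ times a function meromorphic on $\C$, with an explicit Laurent polynomial $W$.
\item Find the monomials of $W$ on and near the steepest edge of its Newton polygon, and deduce that $W(p,p^{-s})$ has zeros with $\Re s>\beta$ for large $p$.
\item Show that enough of these zeros survive in the meromorphic continuation.
\end{enumerate}

\subsubsection{Step (1)}
At a large integer $s$, the Euler factor is a generating series for the densities of representations of the zero alternating form in $s$ variables by a symplectic lattice. The passage from zeta values to random generators is a device from \cite{Man}. We evaluate the densities as weighted sums over submodules, with weights $\prod_{i<t}(1-p^iT)$, following the strategy of Cho and Yamauchi \cite{CY}. As in the split Hermitian case \cite[\S2.4]{FYZ}, one half of a polarization is fixed first, which makes the equations linear in the other half. For $m=0$ the result is another expression for the function computed in \cite[Theorems A--C]{SV}. We derive it directly because we need all $m$, and a form suited to Step (2).

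\subsubsection{Step (2)}
The polynomial $W$ is a sum over subsets of $\{1,\dots,n\}$. We show that, apart from the constant term, only the subsets $\{n\}$ and $\{n-1\}$ contribute near the edge. The edge polynomial is a binomial or a trinomial, and we follow its roots as $p\to\infty$.

\subsubsection{Step (3)}
This is the count of rays described above. It is formulated for general Euler products in Theorem \ref{th:criterion}.

\subsection{Notation}
The letter $p$ denotes a prime, and $\ii=\sqrt{-1}$. We use indeterminates $X$ and $T$, which will be specialized to $p$ and $p^{-s}$, and we put
\[
(T;X)_t=\prod_{i=0}^{t-1}(1-X^iT).
\]
Gaussian coefficients are always taken in the variable $X^{-1}$. Thus $[t]=1+X^{-1}+\dots+X^{1-t}$, and for $I=\{i_1<\dots<i_l\}\subset\{1,\dots,n\}$,
\[
\qb{n}{I}=\frac{[n]!}{[i_1]!\,[i_2-i_1]!\cdots[n-i_l]!}.
\]
We write $\qb{n}{i}$ when $I=\{i\}$, and set $\max\varnothing=0$. The integers in \eqref{eq:data} keep their meaning throughout.

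\part{The local side}

\section{Euler factors and local densities}\label{s:local}

In this section we compute the Euler factors of $G=H_n\times\Z^m$. We fix $p$, and take $X=p$ and $T=p^{-s}$.

\subsection{Reduction to lattices}
The factor $\zeta_{G,p}(s)$ counts the open subgroups of the pro-$p$ completion of $G$. This completion is a central extension of $V=\Z_p^d$ by $\Z_p$. Its commutator pairing $\omega\colon V\times V\to\Z_p$ is the standard symplectic form in the first $2n$ coordinates. For $k\ge0$ define
\[
A_k(T)=\sum_{\Lambda}(V:\Lambda)^{-s},
\]
where $\Lambda$ runs over the open submodules of $V$ with $\omega(\Lambda,\Lambda)\subset p^k\Z_p$.

\begin{lemma}\label{l:lattices}
We have $\zeta_{G,p}(s)=\sum_{k\ge0}(p^dT)^kA_k(T)$.
\end{lemma}

\begin{proof}
This is the standard reduction from \cite{GSS}. An open subgroup meets the central $\Z_p$ in some $p^k\Z_p$, and its image $\Lambda\subset V$ satisfies $\omega(\Lambda,\Lambda)\subset p^k\Z_p$. Its index is $p^k(V:\Lambda)$. Conversely, fix such a pair $(k,\Lambda)$. The preimage of $\Lambda$, taken modulo $p^k\Z_p$, is an abelian pro-$p$ extension of $\Lambda\cong\Z_p^d$ by $\Z/p^k$, so it splits. The subgroups giving rise to $(k,\Lambda)$ correspond to its $p^{kd}$ splittings.
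\end{proof}

\subsection{A formula of Cho--Yamauchi type}
A subgroup $H\subset(\Z/p^k)^n$ has \emph{type} $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ if $H\cong\bigoplus_i\Z/p^{\lambda_i}$. Let $t(H)$ be the number of nonzero $\lambda_i$, and let $\nu(H)=\sum_i i\lambda_i$.

\begin{prop}\label{p:density}
For $k\ge0$ we have
\begin{equation}\label{eq:density}
(T;p)_d\,A_k(T)=T^{kn}\sum_{H\subset(\Z/p^k)^n}p^{\nu(H)}\,(T;p)_{t(H)}.
\end{equation}
\end{prop}

\begin{proof}
Both sides are power series converging near $T=0$. It therefore suffices to compare them at $T=p^{-s}$ for all integers $s\ge d$.

Choose $v_1,\dots,v_s\in V$ independently with respect to Haar measure. They span an open submodule almost surely, and they span a given one $\Lambda$ with probability $(V:\Lambda)^{-s}(T;p)_d$. Hence the left side of \eqref{eq:density} is the probability that $\omega(v_i,v_j)\equiv0\pmod{p^k}$ for all $i,j$.

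Put $R=\Z/p^k$. The first $2n$ coordinates of the $v_i$, reduced modulo $p^k$, form two independent uniform matrices $B,B'\in\mathrm{Mat}_{n\times s}(R)$. In terms of their rows $B_l,B'_l\in R^s$, the congruences say that
\begin{equation}\label{eq:wedge}
\sum_{l=1}^nB_l\wedge B'_l=0\quad\text{in }\textstyle\bigwedge^2R^s.
\end{equation}
Fix $B$, with column span $H\subset R^n$ of type $\lambda$. By the theory of elementary divisors, $R^s$ has a basis $f_1,\dots,f_s$ in which the row span of $B$ is $M=\bigoplus_{i\le n}p^{k-\lambda_i}Rf_i$. The left side of \eqref{eq:wedge} is additive in $B'$, with image
\[
M\wedge R^s=\bigoplus_{i\le n}\ \bigoplus_{i<j\le s}p^{k-\lambda_i}R\,f_i\wedge f_j .
\]
This group has order $p^{\sum_i(s-i)\lambda_i}=|H|^sp^{-\nu(H)}$. So, given $B$, equation \eqref{eq:wedge} holds with probability $p^{\nu(H)}|H|^{-s}$. Finally, $B$ has column span $H$ with probability $T^{kn}|H|^s(T;p)_{t(H)}$. Multiplying and summing over $H$ gives \eqref{eq:density}.
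\end{proof}

\subsection{The numerator}

\begin{defn}\label{def:W}
For $0\le t\le n$ put $Z_t=X^{c-\tau(n-t)}T^{n+1}$. For $J\subset\{1,\dots,n\}$ put
\[
W_J=\sum_{I\subset J}(-1)^{|J\setminus I|}\qb{n}{I}\,(T;X)_{\max I},
\]
and define
\[
W(X,T)=\sum_{J\subset\{1,\dots,n\}}W_J\prod_{t\in J}Z_t\ \in\ 1+T^{n+1}\Z[X^{\pm1},T].
\]
\end{defn}

\begin{prop}\label{p:euler}
At $X=p$ and $T=p^{-s}$ we have
\begin{equation}\label{eq:euler}
(T;p)_d\,\zeta_{G,p}(s)=\frac1{1-Z_0}\sum_{I\subset\{1,\dots,n\}}\qb{n}{I}(T;p)_{\max I}\prod_{t\in I}\frac{Z_t}{1-Z_t}
=\frac{W(p,T)}{\prod_{t=0}^n(1-Z_t)}.
\end{equation}
\end{prop}

\begin{proof}
Describe a type $\lambda$ by its conjugate partition $n\ge t_1\ge\dots\ge t_k\ge0$, and let $I$ be the set of nonzero $t_j$. By Birkhoff's formula (see \cite{But}), the number of subgroups of $(\Z/p^k)^n$ of type $\lambda$ is
\[
\qb{n}{I}\prod_{j=1}^kp^{t_j(n-t_j)}.
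\]
Such a subgroup has $t(H)=\max I$ and $\nu(H)=\sum_j\tau(t_j)$. Since $t(n-t)+\tau(t)=\tau(n)-\tau(n-t)$, Lemma \ref{l:lattices} and Proposition \ref{p:density} give
\[
(T;p)_d\,\zeta_{G,p}(s)=\sum_{k\ge0}\ \sum_{n\ge t_1\ge\dots\ge t_k\ge0}\qb{n}{I}(T;p)_{\max I}\,Z_{t_1}\cdots Z_{t_k}.
\]
Summing the geometric series for each $I$ yields the first equality. For the second, clear denominators and expand $\prod_{t\notin I}(1-Z_t)$.
\end{proof}

For $n=1$ the definition gives
\begin{equation}\label{eq:W1}
W=1-X^{d+1}T^3,
\end{equation}
and for $n=2$ it gives
\begin{equation}\label{eq:W2}
W=1+X^{c-2}T^3-[4]\,X^{c+1}T^4+X^{c+1}T^5+X^{2c-1}T^8.
\end{equation}

\section{Zeros of the Euler factors}\label{s:newton}

In this section we assume $n\ge2$, and we show that $W(p,p^{-s})$ has zeros to the right of the line $\Re s=\beta$ when $p$ is large.

\subsection{Defects}

\begin{defn}
The \emph{defect} of a monomial $X^aT^b$ is $\beta b-a$. For $0\le i\le n$ we put $\delta_i=\beta b_i-a_i$.
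\end{defn}

By \eqref{eq:beta}, all $\delta_i$ are nonnegative and at least one is zero. From \eqref{eq:data} we get
\begin{equation}\label{eq:diff}
\delta_1-\delta_0=\beta-(n+1),\qquad \delta_{i+1}-\delta_i=\beta-(n-i-1)\quad(1\le i<n).
\end{equation}
Hence the second differences are
\begin{equation}\label{eq:convex}
\delta_0-2\delta_1+\delta_2=3,\qquad \delta_{i-1}-2\delta_i+\delta_{i+1}=1\quad(2\le i<n).
\end{equation}
So either exactly one $\delta_i$ vanishes, or exactly two consecutive ones do. We also have
\begin{equation}\label{eq:three}
\delta_0+\delta_i\ge3\qquad(2\le i\le n).
\end{equation}
Indeed, if $\beta\le n-2$ then $\delta_0\ge3$ by \eqref{eq:diff}. Otherwise $\delta_1<\delta_2<\dots<\delta_n$, and $\delta_0+\delta_i\ge\delta_0+\delta_2\ge3$ by \eqref{eq:convex}.

\subsection{The Newton polygon}
Define
\[
W^\flat=1+[n-1]\,X^{a_0}T^{b_0}+\sum_{i=1}^n(-1)^i\qb{n}{i}X^{a_i}T^{b_i}.
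\]

\begin{prop}\label{p:newton}
Every monomial of $W-W^\flat$ has defect at least $1$. If only one $\delta_i$ vanishes, then every such monomial has defect greater than $1$.
\end{prop}

\begin{proof}
Let $W_{J,i}\in\Z[X^{\pm1}]$ be the coefficient of $T^i$ in $W_J$. We call $W_{J,i}T^i\prod_{t\in J}Z_t$ the term $(J,i)$. The $q$-binomial theorem reads
\[
(T;X)_t=\sum_{i=0}^t(-1)^iX^{it-\tau(i)}\qb{t}{i}T^i,
\]
so that
\begin{equation}\label{eq:deg}
\deg_XW_{J,i}\le i\max J-\tau(i).
\end{equation}
For $i=0$ we use the identity $\qb{n}{I}=\sum X^{-\inv(w)}$, where $w$ runs over the permutations in $S_n$ with descent set $\Des(w)\subset I$ \cite[Chs.~1--2]{Sta}. Inclusion--exclusion gives $W_{J,0}=\sum_{\Des(w)=J}X^{-\inv(w)}$. Every descent is an inversion, and $n$ is never a descent. Therefore
\begin{equation}\label{eq:deg0}
\deg_XW_{J,0}\le-|J|,\qquad\text{and}\qquad W_{J,0}=0\ \text{ if } n\in J.
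\end{equation}

We have $W_{\{n\}}=(T;X)_n-1$ and $W_{\{n-1\},0}=X^{-1}[n-1]$. Thus $W^\flat$ is the sum of $W_\varnothing=1$, the term $(\{n-1\},0)$, and the terms $(\{n\},i)$. It remains to bound the defects in all the other terms. The defect of $Z_t$ is $\pi_t=\delta_0-2+\tau(n-t)$, so
\[
\pi_{n-1}=\delta_0-1,\qquad \pi_t\ge\delta_0+1\quad(t\le n-2).
\]

\emph{Case 1: $i=0$.} By \eqref{eq:deg0} we may assume $n\notin J$. Then $J$ contains some $t\le n-2$, and the defects are at least $\sum_{t\in J}(\pi_t+1)\ge2$.

\emph{Case 2: $i\ge1$ and $n\notin J$.} Put $t=\max J$. The other elements $t'$ of $J$ have $\pi_{t'}>0$. By \eqref{eq:deg}, the defects are at least $\delta_i+\tau(n-t)+i(n-t)\ge2$.

\emph{Case 3: $i\ge1$ and $J=J'\sqcup\{n\}$ with $J'\neq\varnothing$.} Separating the subsets $I$ that contain $n$ from the others, we find
\begin{equation}\label{eq:rec}
W_J=(T;X)_n\,W_{J',0}-W_{J'}.
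\end{equation}
By \eqref{eq:deg} and \eqref{eq:deg0} for $J'$, this gives $\deg_XW_{J,i}\le in-\tau(i)-1$. So the defects are at least
\[
\delta_i+1+\sum_{t\in J'}\pi_t.
\]
If $n-1\notin J'$, this is at least $2$. If $J'\supsetneq\{n-1\}$, it is at least $\delta_i+2\delta_0+1\ge1$, with equality only if $\delta_0=\delta_i=0$. If $J'=\{n-1\}$, it equals $\delta_0+\delta_i$, which is at least $3$ for $i\ge2$ by \eqref{eq:three}. There remains the term $(\{n-1,n\},1)$. It is zero, because $T$ has coefficient $-X^{n-2}[n][n-1]$ in both $(T;X)_nW_{J',0}$ and $W_{J'}$.
\end{proof}

\subsection{A branch of zeros}
Choose an integer $D\ge1$ with $D\beta\in\Z$. By Proposition \ref{p:newton}, all monomials of $W$ have nonnegative defect. Hence
\begin{equation}\label{eq:h}
h(U,\e):=W(\e^{-D},\e^{D\beta}U)
\end{equation}
belongs to $1+U^{n+1}\Z[U,\e]$. A monomial $X^aT^b$ of defect $\delta$ becomes $U^b\e^{D\delta}$, and
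\[
W(p,p^{-s})=h(p^{-(s-\beta)},p^{-1/D}).
\]

\begin{prop}\label{p:branch}
There exist a function $u$ holomorphic near $0$, an integer $j\ge0$ and a real number $\kappa>0$ with the following properties.
\begin{enumerate}
\item $h(e^{-u(\e)},\e)=0$.
\item $\Re u(\e)=\kappa\e^j+O(\e^{j+1})$ as $\e\to0$ through positive real values.
\item If $j\ge D$, then $h\equiv1\pm U^b\pmod{\e^D}$ for some $b\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $\delta_i=\delta_{i+1}=0$, and put $b=b_i\ge3$. By Proposition \ref{p:newton},
\[
h(U,0)=1+(-1)^i(U^b-U^{b+1}).
\]
The derivative vanishes only at $0$ and $b/(b+1)$, where $|U^b-U^{b+1}|<1$. So all roots are simple. The product of their absolute values is $1$. If they all lay on the unit circle, this real polynomial would be palindromic up to sign. It is not, since $U^b$ occurs in it and $U$ does not. Thus some root lies in the open unit disc, and the implicit function theorem gives the assertion with $j=0$.

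Now suppose that exactly one $\delta_i$ vanishes, and again put $b=b_i\geq 3$. We have $i<n$, because $a_n=a_{n-1}>0$. By Proposition \ref{p:newton},
\[
h=1+(-1)^iU^b+\e^jg(U)+O(\e^{j+1}),
\]
where $j/D$ is the least positive defect occurring in $W$ and $g\ne0$. Property (3) is then clear.

We claim that $g$ is the sum of a nonempty subset of the three monomials
\begin{equation}\label{eq:g}
(-1)^{i+1}U^{b-1},\qquad(-1)^{i+1}U^{b+1},\qquad(-1)^iU^b.
\end{equation}
By Proposition \ref{p:newton}, $W$ and $W^\flat$ have the same monomials of defect at most $1$. By \eqref{eq:convex}, we have $\delta_{i'}>1$ when $|i'-i|\ge2$. So the only possible terms with defect in $(0,1]$ are
\[
(-1)^{i+1}X^{a_{i\pm1}}T^{b\pm1}\qquad\text{and}\qquad(-1)^iX^{a_i-1}T^b,
\]
where the index $i-1$ is omitted if $i=0$. Here we use that $X^{-1}$ has coefficient $1$ in $\qb{n}{i}$ for $0<i<n$, and in $[n-1]$ for $n\ge3$. In particular the last term, which has defect $1$, is present unless $(n,i)=(2,0)$. This proves the claim outside that case. If $(n,i)=(2,0)$, the last two monomials in \eqref{eq:W2} both have defect $\delta_2=2\delta_1+3$. Then $g=-U^4$, and the claim holds again.

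The roots of $1+(-1)^iU^b$ are simple and equally spaced on the unit circle. As $b\ge3$, one of them, say $\xi$, has negative real part. At $U=\xi$ the monomials \eqref{eq:g} take the values $\xi^{-1}$, $\xi$ and $-1$, so $\Re g(\xi)<0$. By the implicit function theorem, $h(\,\cdot\,,\e)$ has a root $\xi e^{-v(\e)}$ with $v$ holomorphic and $v(0)=0$. Substituting it into the expansion of $h$ gives
\[
v(\e)=-\frac{g(\xi)}{b}\,\e^j+O(\e^{j+1}).
\]
We take $u=v-\log\xi$ and $\kappa=-\Re g(\xi)/b$.
\end{proof}

\part{The analytic side}

\section{Natural boundaries of Euler products}\label{s:analytic}

In this section $D\ge1$ is any integer and $h$ is any element of $1+U\Z[U,\e]$. We study the product
\begin{equation}\label{eq:F}
F(z)=\prod_ph(p^{-z},p^{-1/D}),
\end{equation}
which converges absolutely for $\Re z>1$ and tends to $1$ as $\Re z\to\infty$. We need two facts about the nontrivial zeros $\rho$ of $\zeta$: they satisfy $0<\Re\rho<1$, and $O(Y\log Y)$ of them satisfy $|\rho|\le Y$, for $Y\ge 2$ \cite[Chs.~III, IX]{Tit}.

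\subsection{Meromorphic continuation}
We recall Estermann's construction. There are unique integers $\mu(b,l)$ for $b\ge1$ and $l\ge0$, finitely many of them nonzero for each $b$, such that
\[
h=\prod_{b\ge1}\prod_{l\ge0}(1-U^b\e^l)^{-\mu(b,l)}\qquad\text{in }\Z[\e][[U]].
\]
They are found by induction on $b$. The same induction works over $\Z[\e]/(\e^D)$, so the $\mu(b,l)$ with $l<D$ depend only on $h$ modulo $\e^D$.

\begin{lemma}\label{l:cont}
The function $F$ continues meromorphically to $\Re z>0$. Let $z_0$ be a non-real point of this half-plane at which some factor of \eqref{eq:F} vanishes. Then either $F(z_0)=0$, or
\begin{equation}\label{eq:cancel}
bz_0+l/D=\rho
\end{equation}
for a nontrivial zero $\rho$ of $\zeta$ and a pair $(b,l)$ with $0\le l<D$ and $\mu(b,l)\ne0$.
\end{lemma}

\begin{proof}
For $M\ge1$ put
\[
h_M=h\prod_{b\le M}\prod_l(1-U^b\e^l)^{\mu(b,l)}.
\]
This rational function is congruent to $1$ modulo $U^{M+1}$, and is regular for $|U|<1$ and $0\le\e\le1$. For each $r<1$ we therefore have $h_M=1+O(|U|^{M+1})$, uniformly for $|U|\le r$ and $0\le\e\le1$. It follows that
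\[
F_M(z)=\prod_ph_M(p^{-z},p^{-1/D})
\]
converges absolutely and locally uniformly for $\Re z>1/(M+1)$. The identity
\begin{equation}\label{eq:cont}
F(z)=F_M(z)\prod_{b\le M}\prod_l\zeta(bz+l/D)^{\mu(b,l)}
\end{equation}
continues $F$ to that half-plane, and $M$ is arbitrary.

Choose $M$ with $\Re z_0>1/(M+1)$. Then $F_M(z_0)=0$. If $F$ does not vanish at $z_0$, one of the other factors in \eqref{eq:cont} has a pole there. The number $bz_0+l/D$ is not real, so it must be a nontrivial zero of $\zeta$. Its real part is less than $1$, which forces $l<D$.
\end{proof}

\subsection{Counting rays}

\begin{thm}\label{th:criterion}
Suppose that $h$ admits $u$, $j$ and $\kappa>0$ satisfying properties (1)--(3) of Proposition \ref{p:branch}. Then every point of the imaginary axis is a limit of zeros of $F$ in $\Re z>0$. In particular, $\Re z=0$ is a natural boundary for $F$.
\end{thm}

\begin{proof}
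Put $\delta=j/D$ and fix $\gamma>0$. Implied constants may depend on $h$, $D$, $u$ and $\gamma$. For a large integer $k$ put $P=\exp(2\pi k/\gamma)$. For real $x\in[P,2P]$ define
\[
w(x)=u(x^{-1/D})+2\pi\ii k,\qquad z(x)=\frac{w(x)}{\log x}.
\]
By (1), $z(p)$ is a zero of the $p^{\rm th}$ factor of $F$ for each prime $p\in[P,2P]$. By (2), as $k\to\infty$ we have, uniformly in $x$,
\begin{equation}\label{eq:size}
z(x)\to\ii\gamma,\qquad 0<\Re z(x)\asymp\frac{P^{-\delta}}{\log P}.
\end{equation}
Call a prime $p\in[P,2P]$ \emph{bad} if $F$ does not vanish at $z(p)$. We claim that the number of bad primes is $o(P/\log P)$.

By Lemma \ref{l:cont}, we can attach to each bad prime a triple $(b,l,\rho)$ satisfying \eqref{eq:cancel} with $z_0=z(p)$. Taking real parts gives $b\Re z(p)<1$. With \eqref{eq:size}, this yields
\[
b\ll P^\delta\log P,\qquad|\rho|\ll P^\delta\log P.
\]
So there are $O(P^\delta\log^2P)$ possible pairs $(l,\rho)$. Note also that $xw'(x)=O(P^{-1/D})$, and that $\Im w(x)\ge1$ for large $k$.

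\emph{The case $j=0$.} For large $k$,
\[
x\frac{d}{dx}\log\Im z(x)=-\frac1{\log x}+O(P^{-1/D})<0.
\]
Thus $z(p)$ determines $p$, and so does the triple $(b,l,\rho)$. There are $O(\log^3P)$ such triples.

\emph{The case $0<j<D$.} Equation \eqref{eq:cancel} implies
\begin{equation}\label{eq:ray}
\frac{\Re w(p)}{\Im w(p)}=\frac{\Re\rho-l/D}{\Im\rho},
\end{equation}
in which $b$ no longer appears. On the real axis $\Re u(\e)$ is given by a convergent power series with leading term $\kappa\e^j$. Hence for large $k$,
\[
x\frac{d}{dx}\log\frac{\Re w(x)}{\Im w(x)}=-\delta+O(P^{-1/D})<0.
\]
By \eqref{eq:ray}, the pair $(l,\rho)$ alone determines $p$. The number of bad primes is therefore $O(P^\delta\log^2P)$, and $\delta<1$.

\emph{The case $j\ge D$.} By (3), only finitely many pairs $(b,l)$ with $l<D$ have $\mu(b,l)\ne0$. So the solutions $z_0$ of \eqref{eq:cancel} with $|z_0|\le\gamma+1$ form a finite set independent of $k$. By \eqref{eq:size}, it contains no $z(p)$ once $k$ is large. There are then no bad primes.

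This proves the claim. The interval $[P,2P]$ contains $\gg P/\log P$ primes, so for each large $k$ some $z(p)$ is a zero of $F$. These zeros tend to $\ii\gamma$. Since $F(\bar z)=\overline{F(z)}$, and since the set of limit points is closed, every point of the imaginary axis is a limit of zeros. A meromorphic continuation to a disc centered on the axis would thus vanish identically. This is impossible, because $F$ is not identically zero.
\end{proof}

\part{The global zeta function}

\section{The domain of meromorphy}

\subsection{Recap}
Let $G$ be of type $(n,m)$. The groups $G$ and $H_n\times\Z^m$ have isomorphic rational Lie algebras, so they have isomorphic subgroups of finite index \cite[Ch.~6]{Seg}. Their pro-$p$ completions, and hence their Euler factors, agree for all but finitely many $p$. At each remaining prime both factors are nonzero rational functions of $p^{-s}$ \cite{GSS}. Proposition \ref{p:euler} therefore gives
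\begin{equation}\label{eq:global}
\zeta_G(s)=Q_G(s)\prod_{i=0}^{d-1}\zeta(s-i)\ \prod_{t=0}^n\zeta\bigl((n+1)s-c+\tau(n-t)\bigr)\ \prod_pW(p,p^{-s}).
\end{equation}
Here $Q_G$ is meromorphic on $\C$ and not identically zero, and $Q_G=1$ for $G=H_n\times\Z^m$.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $n=1$, the last product in \eqref{eq:global} equals $\zeta(3s-d-1)^{-1}$ by \eqref{eq:W1}.

If $n\ge2$, it equals $F(s-\beta)$, where $F$ is formed from the polynomial \eqref{eq:h}. By Lemma \ref{l:cont} it is meromorphic for $\Re s>\beta$. By Proposition \ref{p:branch} and Theorem \ref{th:criterion}, it has the line $\Re s=\beta$ as a natural boundary. The other factors in \eqref{eq:global} are meromorphic on $\C$, as are their inverses, so both conclusions hold for $\zeta_G$.
\end{proof}

\subsection{The case $G=H_n$}
Here $d=2n$ and $c=n(n+5)/2$. Since $a_0/b_0<n+1=a_1-a_0$, we have $a_0/b_0<a_1/b_1$. For $i\ge1$, substituting $i=b_i-n-1$ in \eqref{eq:data} gives
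\[
\frac{a_i}{b_i}=2n+\frac12-\frac{b_i}2-\frac{n(n-1)}{b_i}.
\]
On the positive reals, $b/2+n(n-1)/b$ attains its minimum value $\sqrt{2n(n-1)}$ at $b=\sqrt{2n(n-1)}<2n+1$, and increases afterwards. This proves \eqref{eq:betan}.

\begin{proof}[Proof of Theorem \ref{th:poles}]
(1) For $n\ge3$ we have $c\le n(n+1)$, and so $a_i\le nb_i$ for all $i$. Thus $\beta_n\le n$ and $\sigma_n<2n-2$.

Write $\zeta_{H_n}(s)=E(s)\prod_{i=0}^{2n-1}\zeta(s-i)$, so that $E(s)$ is the Euler product of the expressions \eqref{eq:euler}. The product $\prod_pW(p,p^{-s})$ converges absolutely for $\Re s>\beta_n+1/(n+1)$, because $h\equiv1\pmod{U^{n+1}}$. The products of the $(1-Z_t)^{-1}$ converge absolutely for $\Re s>(c+1)/(n+1)$, and
\[
\frac{c+1}{n+1}=\frac{a_0}{b_0}+\frac3{n+1}\le\sigma_n.
\]
Hence $E$ is holomorphic for $\Re s>\sigma_n$, and is bounded for $\Re s\ge\theta$ whenever $\theta>\sigma_n$. For real $s\ge2n-2$, every term in the middle expression of \eqref{eq:euler} is positive. So $E(s)>0$ for such $s$.

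The product $\prod_{i=0}^{2n-1}\zeta(s-i)$ can have poles only at $s=1,\dots,2n$, and they are at most simple. For $s\le2n-3$ the pole is removed by the factor $\zeta(-2)=0$. For $s=2n,\ 2n-1,\ 2n-2$ it persists, since $\zeta(0)$ and $\zeta(-1)$ are nonzero. This proves (1).

(2) Let $S(y)=\sum_rN_{H_n}(r)e^{-r/y}$. Mellin inversion gives
\[
S(y)=\frac1{2\pi\ii}\int_{\Re s=2n+1}\Gamma(s)\zeta_{H_n}(s)y^s\,ds.
\]
Let $\sigma_n<\theta<2n-2$. In the strip $\theta\le\Re s\le2n+1$, the function $\zeta_{H_n}$ grows at most polynomially in $|\Im s|$ and $\Gamma$ decays exponentially. Moving the contour to $\Re s=\theta$ gives $R(y)=O(y^\theta)$, with $C_i$ equal to the residue of $\Gamma(s)\zeta_{H_n}(s)$ at $s=2n-i$. These residues are nonzero by (1).

For the lower bound we use the standard link between error terms and natural boundaries (cf.\ \cite{BS07}). For $\Re s>2n$,
\[
\Gamma(s)\zeta_{H_n}(s)=\int_0^1S(y)y^{-s-1}dy+\sum_{i=0}^2\frac{C_i}{s-2n+i}+\int_1^\infty R(y)y^{-s-1}dy.
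\]
The first integral is entire. If $R(y)=O(y^\theta)$, the last integral is holomorphic for $\Re s>\theta$, so $\zeta_{H_n}$ is meromorphic there. Theorem \ref{th:main} then forces $\theta\ge\beta_n$.
\end{proof}

\end{document}
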